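\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}\newcommand{\OO}{\mathcal O}\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ZH}{\widehat{\mathcal Z}}\newcommand{\phih}{\widehat\phi}
\newcommand{\kay}{\mathbf k}\newcommand{\pp}{\mathfrak p}\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}\newcommand{\s}{\sigma}\newcommand{\Low}{\mathbf L}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Den}{\operatorname{Den}}\newcommand{\CT}{\operatorname{CT}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{maina}{Main Theorem A}
\newtheorem*{mainb}{Main Theorem B}
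\newtheorem*{mainc}{Main Theorem C}
\theoremstyle{remark}\newtheorem{rem}[prop]{Remark}
\begin{document}
\title{On the pullback of an arithmetic theta function to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

This paper describes the restriction of the arithmetic theta function of a Shimura curve to an arbitrary CM point, and then to the infinitesimal neighbourhoods of that point.

Let $B$ be an indefinite division quaternion algebra over $\Q$ of discriminant $D$, and let $\M$ be the arithmetic surface of abelian surfaces with a special action of a maximal order $O_B$. By \cite[Theorem A]{KRY}, the series
$$\phih(\tau)=\sum_{t\in\Z}\ZH(t,v)\,q^t$$
is a modular form of weight $\frac32$ with values in $\widehat{\rm CH}{}^1(\M)$. A point $P=(A,\iota)$ over $\bar\Q\subset\C$ extends to a morphism $\operatorname{Spec}O_K\to\M$ for some number field $K$. We put $h_P=[K:\Q]^{-1}\,\widehat{\deg}\,P^*$.

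Suppose that $P$ is a CM point. Then $\OO=\End(A,\iota)$ is an order, of discriminant $d$, in an imaginary quadratic field $\kay$ of discriminant $\Delta$. Let $L$ be the lattice of special endomorphisms of the real torus underlying $A(\C)$, with $Q(x)=-x^2$. Write $V=L\otimes\Q=V_+\oplus U$, where $V_+=V\cap\kay$ and $U$ is the orthogonal negative plane, and put $L_+=L\cap V_+$, $L_-=L\cap U$. For $r\in L/(L_+\oplus L_-)$, with components $r_\pm$, let
$$\theta(\tau;r_+)=\sum_{\al\in r_++L_+}q^{Q(\al)},$$
and let $E(\tau,s;r_-)$ be the incoherent Eisenstein series of weight $1$ attached to the coset $r_-+L_-$ in $(U,Q/D)$.

\begin{maina}
For every $B$ and every CM point $P$,
$$h_P(\phih(\tau))=-\frac12\sum_{r\in L/(L_+\oplus L_-)}\theta(\tau;r_+)\,E'(D\tau,0;r_-).$$
Conversely, let $P$ be any algebraic point. If $h_P(\phih)$ is a finite sum of products of holomorphic forms of weight $\frac12$ and harmonic forms of weight $1$ for congruence subgroups, then $P$ is a CM point.
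\end{maina}

When $\OO$ is maximal and $\Delta$ is odd and prime to $D$, the identity is the combination of the two main theorems of Kudla and Yang \cite{KY}. They expected a prime dividing both $\Delta$ and $D$ to shift the contribution of the Hodge bundle. It turns out that such a prime changes the multiplicities of the proper intersections, cf.\ Remark~\ref{embedded}.

For Bruinier's Green functions on orthogonal Shimura varieties, the corresponding formula was conjectured in \cite{BY}. Its archimedean part is computed in \cite{Sf,BY}, and it is proved in \cite{AGHM} for maximal orders of odd discriminant. Comparisons of this kind modulo theta series from the bad places are the method of \cite{YZZ}, and Guo \cite{Guo} obtains one for unitary CM cycles of arbitrary conductor.

Our main concern is to extend the formula to higher order. Fix $n\ge1$, and call a positive integer \emph{admissible} if its prime factors divide $6dD\,(n+1)!$. In section~\ref{period} we fix $K$ and a vector $e$ spanning the Hodge line in the de Rham realization of $V$. These give a formal coordinate $w$ at $P$, which over $\C$ is a multiple of the usual disc coordinate. Given a section $s$ of a hermitian line bundle $\widehat{\mathcal L}$, take the coefficient of $w^n$ in $-\log\|s\|^2$ at the complex places, and in $-\log$ of a local equation of $\operatorname{div}s$ at the finite places. For a suitable admissible $N$, the class of this ad\`ele,
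$$J_n(\widehat{\mathcal L})\in \A_K/(K+N^{-1}\widehat O_K)=K_\R/N^{-1}O_K,$$
is independent of the choices. It is the analogue in order $n$ of the arithmetic degree.

At each place $\mathfrak v$ of $K$, a coset $\mu\in L_-^\vee/L_-$ determines a set $\mu(\mathfrak v)$ of special quasi-endomorphisms $y$ orthogonal to $V_+$. They act on the reduction of $A$ if $\mathfrak v=\pp$ is finite, and on the real torus if $\mathfrak v=\s$ is a complex embedding. Each has a crystalline or complex period $(y,e)$. With $\gamma_n(X)=\Gamma(n,X)/\Gamma(n)$, put
\begin{equation}\label{Zv}
Z_{\pp,\mu}=\sum_{0\ne y\in\mu(\pp)}\frac{q^{Q(y)}}{(y,e)^n},\qquad
Z_{\s,\mu}=\sum_{0\ne y\in\mu(\s)}\gamma_n(4\pi v|Q(y)|)\,\frac{q^{Q(y)}}{(y,e)^n}.
\end{equation}
The next result supplies the modular form that replaces $E'(\tau,0)$.

\begin{mainb}
There are an admissible $N$ and series $F^+_\mu\in q^{Q(\mu)}K((q))$ such that:

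{\rm(i)} for every prime $\pp$ of $K$, the coefficients of $F^++Z_\pp$ lie in $N^{-1}O_{K,\pp}$;

{\rm(ii)} for every $\s:K\to\C$, the function $F_\s=\s F^++Z_\s$ is a harmonic Maass form of weight $1-n$ for the Weil representation of $L_-$.
\end{mainb}

We regard $F=(F_\s)_\s$ as a single form with Fourier coefficients in $K_\R$.

\begin{mainc}
For every CM point $P$ and every $n\ge1$, there is an admissible $N$ such that, coefficient by coefficient in $K_\R/N^{-1}O_K$,
$$J_n(\phih(\tau))=-\sum_{r\in L/(L_+\oplus L_-)}\big[\theta(\tau;r_+),F_{r_-}(\tau)\big]_n .$$
Here $[\ ,\ ]_n$ is the Rankin--Cohen bracket \eqref{bracket}.
\end{mainc}

The degree $h_P$ is a single linear functional. By contrast, the curvature form and the classes $J_n$ at one CM point determine $\ZH(t,v)$ up to torsion, vertical divisors and constants (Proposition~\ref{faithful}).

The shadows of the $F_\s$ are CM forms. The existence of algebraic holomorphic parts for such shadows is due to Bruinier, Ono and Rhoades \cite{BOR}. Ehlen, Li and Schwagenscheidt \cite{ELS} made them Galois equivariant, using CM values of a regularized lift and Serre duality. Section~\ref{borcherds} borrows this idea at the complex places; see also Ehlen \cite{Eh} in weight one. The $p$-adic behaviour of these series is studied in \cite{BGK,Ta}, and tori such as $K_\R/N^{-1}O_K$ occur as arithmetic extension groups in \cite{BK}. What is added here is the description of the polar parts by special endomorphisms, and the resulting pullback formula.

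One limitation remains. For $n\ge1$ the results are exact at every prime not dividing $6dD\,(n+1)!$. At the other primes they hold up to a denominator that is independent of the Fourier index, and we do not determine the best one.

\subsection{Notation}
We write $\tau=u+iv$, $q=e^{2\pi i\tau}$, $\partial=\frac1{2\pi i}\frac{\partial}{\partial\tau}$, $\Low=-2iv^2\frac{\partial}{\partial\bar\tau}$, and $\beta_1(X)=\int_X^\infty e^{-s}\,ds/s$. The bilinear form satisfies $(x,x)=2Q(x)$, and $\ord_p(p)=1$. Let $\chi$ be the character of $\kay$, let $y_0$ generate $L_+$, and put $t_0=Q(y_0)$.

We use the following facts from \cite[Chapter 3]{KRY}. For $t\neq0$, $\ZH(t,v)=(\ZZ(t),\Xi(t,v))$, with $\ZZ(t)=0$ if $t<0$. On the deformation space of a point in characteristic $p$, one has $\ZZ(t)=\sum_{Q(x)=t}\ZZ(x)$, where $\ZZ(x)$ is the divisor underlying the locus to which the special endomorphism $x$ lifts. If $p\nmid D$, that locus is itself a divisor. Also
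$$\Xi(t,v)=\sum_{Q(x)=t}\beta_1(4\pi vR(x)),$$
where $x$ runs over special endomorphisms of the real torus and $-R(x)$ is the value of $Q$ on the antilinear part of $x$. Finally, $\ZH(0,v)$ is the inverse of the metrized Hodge bundle plus $(0,\text{const}-\log v)$.

For an embedding $\s$ of $\bar\Q$ into $\C$ (resp.\ $\bar\Q_p$), let $A_\s$ be the real torus (resp.\ geometric special fibre) of $\s A$. Let $V_\s=V_+\oplus U_\s$ be its space of special quasi-endomorphisms. If $p$ splits in $\kay$, then $U_\s=0$. Otherwise $U_\s$ is a plane, positive definite for finite $p$, and Tate modules identify $U_\s\otimes\Q_\ell$ with $U_\ell$ for $\ell\ne p$.

\bigskip
\centerline{\Large\bf Part I}

\section{\bf The incoherent Eisenstein series}

Give $U$ the form $Q/D$ and change its sign at $\infty$. For $\ph=\otimes\ph_\ell\in S(U(\A_f))$, let $E(\tau,s;\ph)$ be the associated Eisenstein series of weight one, as in \cite[\S2.2]{KY}, without the normalizing $L$-factor. Write
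$$-\tfrac12E'(D\tau,0;\ph)=\sum_m b(m,v;\ph)\,q^m .$$
For $\al\in V_+$, put $\ph_\al(y)=\operatorname{char}(\widehat L)(\al+y)$. The right side of Main Theorem A is then $\sum_{\al,m}b(m,v;\ph_\al)q^{m+Q(\al)}$.

For a nonsplit prime $p$, let $U^{(p)}$ be the positive plane that agrees with $U$ at the finite $\ell\ne p$, and put $U^{(\infty)}=U$. The torus $T=\kay^1$ acts on these spaces. Using the probability measure, set
$$R_p(m,\ph)=\int_{T(\Q)\backslash T(\A_f)}\ \sum_{y\in U^{(p)},\ Q(y)=m}\ \prod_{\ell\ne p}\ph_\ell(h^{-1}y)\,dh .$$
On an anisotropic plane of character $\chi_p$, the quadratic form carries the self-dual measure to $c_p$ times Haar measure on the set of represented values. Here $c_p=1+p^{-1}$ if $p$ is inert, and $c_p=2|\Delta|_p^{1/2}$ if $p$ is ramified, as one sees from the volume of $O_{\kay,p}^\times$. For $m$ not represented by $(U_p,Q)$, put
\begin{equation}\label{nu}
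\nu_p(m,\ph)=c_p^{-1}\int_{U_p}\ph_p(y)\,\varsigma\Big(\frac{Q(y)-m}{D}\Big)\,dy,\qquad \varsigma(a)=\sum_{0\le i\le\ord_p a}p^i,
\end{equation}
where $dy$ is self-dual for $Q/D$.

\begin{prop}\label{eis}
We have $b(0,v;\ph)=-\frac12\ph(0)\log v+\text{\rm const}$, and
$$b(m,v;\ph)=\begin{cases}\frac12R_\infty(m,\ph)\,\beta_1(4\pi|m|v)&\text{if }m<0,\\[2pt]
\sum_{p\ \rm nonsplit}R_p(m,\ph)\,\nu_p(m,\ph)\log p&\text{if }m>0.\end{cases}$$
\end{prop}

\begin{proof}
The constant term of $E$ has the form $\ph(0)v^{s/2}+C(s)v^{-s/2}$ and vanishes at $s=0$. This gives the first assertion.

Let $m\ne0$. The incoherent collection fails to represent $m/D$ at an odd number of places. If there is more than one, both sides vanish, so let $p$ be the only one. We compare with the coherent series for $(U^{(p)},Q/D)$, as in \cite[Proposition 5.1]{KY}. At $p$ we use the Gaussian if $p=\infty$, and otherwise a function equal to $1$ near the circle $Q=m$. By the Siegel--Weil formula, the coherent coefficient is $2R_p(m,\ph)$. It remains to find the quotient of the derivative of the incoherent Whittaker function at $p$ by the coherent one.

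For $p=\infty$ the quotient is $-\frac12\beta_1(4\pi|m|v)$, by \cite[Proposition 6.2]{KY}. For finite $p$, the incoherent Whittaker function is the Weil index times $\int\ph_p(y)\,k_s((Q(y)-m)/D)\,dy$, where
\begin{equation}\label{ks}
k_s(a)=\int_{\Q_p}\max(1,|b|)^{-s}\psi_p(ab)\,db=(1-p^{-s})\sum_{0\le i\le\ord_p a}p^{i(1-s)}.
\end{equation}
The coherent value is $c_p$ times the opposite Weil index. So the quotient is $-\nu_p(m,\ph)\log p$.
\end{proof}

\section{\bf Counting}

We assume that all endomorphisms of $A$ are defined over $K$, so that $K\supset\kay$.

\begin{lem}\label{count}
Let $p$ be $\infty$ or a nonsplit prime, and let $\al\in V_+$, $m\ne0$. Count the $y\in U_\s$ such that $Q(y)=m$ and $\al+y$ is integral at all $\ell\ne p$. The average of this number over the embeddings $\s:K\to\bar\Q_p$ is $R_p(m,\ph_\al)$.
\end{lem}

\begin{proof}
The embeddings fall into two orbits under $\operatorname{Gal}(\bar\Q/\kay)$, and we average over each. By the main theorem of complex multiplication, each $g$ in this group gives an $O_B\otimes\OO$-linear quasi-isogeny from $A$ to $gA$. Under it the Tate module of $gA$ is the translate of that of $A$ by an id\`ele $a\in\A_{\kay,f}^\times$. The class of $a$ modulo $\kay^\times$ is uniformly distributed as $g$ varies. Conjugation by $a$ is trivial on $V_+$ and is multiplication by $a/\bar a$ on $U$. By Hilbert's Theorem 90, $a/\bar a$ is uniformly distributed in $T(\Q)\backslash T(\A_f)$.
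\end{proof}

\section{\bf Computation of the multiplicities}

Fix a nonsplit prime $p$ and an embedding $\s$ into $\bar\Q_p$. For $x\in V_\s$, let $\nu(\s,x)$ be the valuation at $\s A$ of an equation of $\ZZ(x)$. We take it to be $0$ if $x$ is not integral at $p$. Embeddings in one orbit of the inertia group of $\Q_p$ have the same special fibre, with the same action of $\OO$.

\begin{prop}\label{mult}
Let $x=\al+y\in V_\s$ with $m=Q(y)\ne0$ and $Q(x)\in\Z_p$. The average of $\nu(\cdot,x)$ over the inertia orbit of $\s$ is $\nu_p(m,\ph_\al)$.
\end{prop}

\begin{proof}[Proof when $p\nmid D$]
The deformation space is that of a formal group of dimension one and height two. Its endomorphism ring $O_{\mathbb B}$ contains $x$. Write $\OO_p=\OO_c=\Z_p+p^cO_{\kay,p}$. We use two results, both valid also for $p=2$.

(a) The locus where $\OO_c$ lifts is the sum of the quasi-canonical divisors $\mathcal W_0,\dots,\mathcal W_c$, and $\s A$ lies on $\mathcal W_c$. The divisor $\mathcal W_c$ is irreducible, of degree $e_c$ over $W(\bar\F_p)$. Here $e_c=2p^c$ if $p$ is ramified, while $e_0=1$ and $e_c=p^c+p^{c-1}$ for $c>0$ if $p$ is inert. See \cite{Gr} and \cite[\S7.7]{KRY}.

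(b) Let $\mathbb H$ be the hyperbolic plane over $\Z_p$, and let $\mathfrak M\subset O_{\mathbb B}$ be a lattice of rank three containing $1$. Let $\Den(X,\mathfrak M)$ be the polynomial whose value at $p^{-k}$ is the density of representations of $\mathfrak M$ by $\mathbb H^{2+k}$. It vanishes at $X=1$, and the locus where $\mathfrak M$ lifts has length $-(1-p^{-2})^{-2}\Den'(1,\mathfrak M)$. This is the theorem of Gross and Keating \cite{GK}, combined with the density computation in \cite{ARGOS}. For this formulation, and for the device of taking differences used below, see \cite[\S1.3]{Zhu}.

Put $\mathfrak M_c=\OO_c+\Z_px$. A representation of $\mathfrak M_c$ is imprimitive on $\OO_c$ exactly when $c>0$ and it extends to $\mathfrak M_{c-1}$. Indeed, the overlattices of $\OO_c$ with integral norm are the $\OO_i$, $i\le c$. Hence
\begin{equation}\label{diff}
\Den(X,\mathfrak M_c)-X^2\Den(X,\mathfrak M_{c-1})=\pi(X)\,\delta(X),
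\end{equation}
where the second term on the left is omitted if $c=0$. Here $\pi$ is the density of primitive representations of $\OO_c$, and $\delta$ is the density of extensions of one of them to $x$. The latter is independent of the choice, by Witt's theorem for unimodular lattices \cite[\S4]{Kn}.

To compute $\pi(1)$, identify $\mathbb H^2$ with $M_2(\Z_p)$ and count modulo $p$. The image of $1$ is any element of ${\rm SL}_2(\F_p)$. After translation, the second basis vector goes to a nonscalar matrix with given characteristic polynomial. There are $p^2-p$ such matrices if $c=0$ and $p$ is inert, and $p^2-1$ otherwise. Dividing the total by $p^5$, we get $\pi(1)=(1-p^{-2})(1-p^{-1})$ in the first case and $\pi(1)=(1-p^{-2})^2$ in the second.

To compute $\delta$, use the primitive embedding of $\OO_p$ in $\End_{O_B}(T_pA)\simeq\mathbb H^2$. The image of $x$ must be $\al+y'+y''$, with $\ph_{\al,p}(y')=1$, $y''\in\mathbb H^k$ and $Q(y')+Q(y'')=m$. The measure gives $L_{-,p}$ volume $1$, whereas its self-dual volume is $|d|_p^{1/2}$. Thus
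$$\delta(p^{-s})=|d|_p^{-1/2}\int\ph_{\al,p}(y')\,k_s(Q(y')-m)\,dy'.$$
Since $D$ is a unit, $\delta(1)=0$ and $-\delta'(1)=|d|_p^{-1/2}c_p\,\nu_p(m,\ph_\al)$. Differentiating \eqref{diff} and using (a) and (b), we obtain
$$(\mathcal W_c\cdot\ZZ(x))=\frac{\pi(1)\,c_p}{(1-p^{-2})^2\,|d|_p^{1/2}}\,\nu_p(m,\ph_\al)=e_c\,\nu_p(m,\ph_\al).$$
Inertia permutes the $e_c$ geometric points of $\mathcal W_c$ transitively, and the assertion follows.
\end{proof}

\begin{proof}[Proof when $p\mid D$]
We follow \cite[\S3]{KR}. The deformation space is a completion of Drinfeld's formal upper half plane, and $x\in M_2(\Q_p)$. One of $x$ and $1+x$, call it $g$, has unit determinant. The lifting locus of $x$ is the fixed locus of $g$.

The point $z_0$ corresponding to $\s A$ is fixed by $\kay_p^\times$. After a change of basis, $O_{\kay,p}=\Z_p[z_0]$, where $z_0$ is a unit in the inert case and a uniformizer in the ramified case. Let $\mathfrak R$ be $M_2(\Z_p)$ in the first case, and its suborder given by $p\mid g_{12}$ in the second. The element $g$ can fix the closed point only if it lies in $\mathfrak R$. Put
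$$f_g(z)=g_{21}z+g_{22}-g_{11}-g_{12}/z,$$
so that $f_g=f_x$. Then
$$gz-z=-\frac{z\,f_x(z)}{g_{21}z+g_{22}},\qquad \frac p{gz}-\frac pz=\frac{(p/z)\,f_x(z)}{g_{11}+g_{12}/z}.$$
For $x\in\mathfrak R$, the ideal of the fixed locus is therefore $(f_x)$ in the inert case. In the ramified case the closed point is a node, and the ideal is $(z,p/z)f_x$. In both cases the divisor $\ZZ(x)$ has equation $f_x$.

The linear map $g\mapsto f_g(z_0)$ has kernel $\kay_p$ and maps $\mathfrak R$ onto $O_{\kay,p}$. So if $f_x(z_0)$ is integral, then $x=x_1+x_2$ with $x_1\in\kay_p$ and $x_2\in\mathfrak R$. If $x_1$ were not integral, then $1+x_1^{-1}x_2$ would be a unit of $\mathfrak R$, contradicting $\det x\in\Z_p$. Thus $x\in\mathfrak R$. It follows that $\nu(\s,x)=\max(0,\ord_pf_x(z_0))$ in all cases. The norm of $z_0f_x(z_0)$ is $m(z_0-\bar z_0)^2$, and so
\begin{equation}\label{bad}
2\nu(\s,x)=\begin{cases}\max(0,\ord_pm)&\text{if $p$ is inert},\\ \max(0,\ord_p(m\Delta)-1)&\text{if $p$ is ramified}.\end{cases}
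\end{equation}

On the analytic side, $L_p=\{x':Q(x')\in\Z_p\}$. Hence $\ph_{\al,p}=1$ wherever the kernel in \eqref{nu} is nonzero. With $m'=m/D$, this gives
$$2\nu_p(m,\ph_\al)=\sum_{i\ge0}(1-\chi_i),$$
where $\chi_i$ is the mean of $\chi_p(a/m')$ over $a\in m'+p^i\Z_p$. If $p$ is ramified, $\chi_i$ is $0$ for $i<\ord_p(m'\Delta)$ and is $1$ otherwise. If $p$ is inert, $\ord_pm'$ is odd, and $\chi_i$ is $(-1)^{i+1}\frac{p-1}{p+1}$ for $i\le\ord_pm'$ and is $1$ otherwise. Both sums agree with \eqref{bad}.
\end{proof}

\begin{rem}\label{embedded}
If $p$ divides both $\Delta$ and $D$, the factor $(z,p/z)$ adds one to the length of the fibre product in \cite[Proposition 10.1]{KY} at each of its points. At such primes, the formula of \cite[Theorem 12.1]{KY} therefore computes that fibre product, and not the pullback of the divisor class. The two main theorems of \cite{KY} are unaffected.
\end{rem}

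\section{\bf Arithmetic adjunction and the proof of Main Theorem A}

If the divisor of $\ZH=(\ZZ,\Xi)$ does not contain $P$, then $h_P(\ZH)$ is a sum of local terms. The term at $p$ is $\log p$ times the average valuation of a local equation of $\ZZ$. The term at $\infty$ is half the average of $\Xi$.

For $t\ne0$, let $h^\circ(t,v)$ be the total contribution to $h_P(\ZH(t,v))$ of the vectors $x=\al+y$ with $y\ne0$. By Proposition~\ref{eis}, Lemma~\ref{count} and Proposition~\ref{mult},
$$h^\circ(t,v)=\sum_{\al\in V_+,\ Q(\al)\ne t}b(t-Q(\al),v;\ph_\al).$$
The sum on the right vanishes for $t\notin\Z$, by Proposition~\ref{eis}. It also vanishes for $t=0$, because $V$ is anisotropic. Put $c(t,v)=h_P(\ZH(t,v))-h^\circ(t,v)$. This is zero unless $t=Q(\al)$ for some $\al\in V_+\cap O_\kay$.

Suppose first that $\al\notin L_+$. Then $\pm\al$ contribute only at primes dividing the conductor of $\OO$, and these do not divide $D$. The locus in $\operatorname{Spec}O_K$ where $\al$ is an endomorphism depends only on $\al$ modulo $L_+$. So $c(t,v)$ is independent of $v$ and takes finitely many values.

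Suppose next that $\al=ky_0$ with $k\ge1$. We claim that at every finite place the quotient of equations of $\ZZ(ky_0)$ and $\ZZ(y_0)$ restricts on $P$ to $k$ times a unit. For $p\mid D$, this holds because $f_x$ is linear in $x$. For $p\nmid D$, the derivative of the equation at $P$ is, up to a unit, the obstruction to lifting the endomorphism to the first order neighbourhood of $P$. That obstruction is additive, and it is nonzero because $\ZZ(y_0)$ is reduced in characteristic zero. This proves the claim.

The divisor of $\ZH(t,v)-\ZH(t_0,1)$ does not contain $P$, and $\beta_1(k^2vX)-\beta_1(X)\to-\log(k^2v)$ as $X\to0$. Therefore
$$c(t,v)-c(t_0,1)=2\log k-\log(k^2v)=-\log v.$$
Finally, $h_P(\ZH(0,v))=\text{const}-\frac12\log v$.

The unused terms on the analytic side are the $b(0,v;\ph_\al)q^{Q(\al)}$. Only finitely many functions $\ph_\al$ occur, and $\ph_\al(0)=1$ exactly when $\al\in L_+$. Hence the terms in $\log v$ cancel. The difference $G$ of the two sides of the theorem is thus a $q$-series with bounded coefficients, supported on the values of $Q$ on a lattice in $V_+$. In particular $G=O(v^{-1/2})$ as $v\to0$, uniformly in $u$. But $G$ is modular of weight $\frac32$, so $v^{3/4}|G|$ is invariant under a congruence subgroup. Every orbit contains points with $v$ arbitrarily small, and so $G=0$.

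For the converse, note that for any algebraic point
$$v^{-1}\Low\,h_P(\phih)=-\frac1{2[K:\Q]}\sum_{\s:K\to\C}\ \sum_xq^{Q(x)+R(x)}\,\bar q^{\,R(x)},$$
where $x$ runs over the special endomorphisms of $A_\s$. Under the hypothesis, the left side is a finite sum of products of periodic holomorphic and periodic antiholomorphic functions. Treating $\tau$ and $\bar\tau$ as independent variables, we see that it is periodic in $\bar\tau$ alone. The terms on the right cannot cancel, so every $R(x)$ is rational. The radical of the quadratic form $R$ is then a rational line, and it consists of holomorphic quasi-endomorphisms. \qed

\bigskip
\centerline{\Large\bf Part II}

\section{\bf The period coordinate and the maps $J_n$}\label{period}

Put $N_0=12\,[L_-^\vee:L_-]$. We choose $K$ unramified outside $6dD$, such that $A$ has good reduction everywhere and its endomorphisms and $N_0$-torsion are defined over $K$. This is possible because the CM locus of $\OO$ with level $N_0$ structure is finite \'etale over $\Z[1/6dD]$. The Galois group of $K$ acts trivially on $V_+$ and on $L_-^\vee/L_-$.

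Let $b$ be a power of $2$ with $b^2t_0\ge2n$, and put $\Lambda_+=\Z by_0$ and $\Lambda=\Lambda_+\oplus L_-$. Inside the principal congruence subgroup of level $N_0$, take the subgroup that preserves $\widehat\Lambda$ and acts trivially on $\Lambda^\vee/\Lambda$. Then $P$ lifts to a $K$-point of the Shimura curve of this level. Let $Y/K$ be the component containing it. It is smooth, projective and geometrically connected.

For cosets $\lambda\in\Lambda_+^\vee/\Lambda_+$ and $\mu\in L_-^\vee/L_-$, and for $t>0$, let $Z(t,\lambda,\mu)$ be the divisor on $Y$ that counts special quasi-endomorphisms of norm $t$ lying adelically in the coset $(\lambda,\mu)$. The inverse image of $\ZZ(t)$ is the sum of these divisors over the cosets contained in $L$.

By Morita equivalence, $H_1^{\rm dR}(A/K)=H_0^2$ with $\dim H_0=2$. Put $V_{\rm dR}=\mathfrak{sl}(H_0)$. The nilpotent elements with image in the Hodge filtration form an isotropic line, the \emph{Hodge line}. An element of $V_{\rm dR}$ preserves the filtration exactly when it is orthogonal to this line. As the point varies, these lines form a bundle $\omega$ on $Y$, with metric $\|z\|^2=|(z,\bar z)|$.

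After passing to the Hilbert class field of $K$, choose a generator $e$ of the Hodge line at $P$ over $O_K[1/6dD]$. Let $e'$ be the isotropic vector orthogonal to $y_0$ with $(e,e')=-t_0$. The Gauss--Manin connection trivializes the de Rham bundle on the formal neighbourhood of $P$. There the Hodge line has a unique generator of the form
$$z(w)=e+wy_0+w^2e',$$
and $w$ is a formal coordinate by the Kodaira--Spencer isomorphism.

Let $x=\al+y$, and put $a=(\al,y_0)$ and $m=Q(y)$. Then $(y,e)(y,e')=-t_0m$. Hence, for $m\neq0$,
\begin{equation}\label{quad}
(x,z(w))=(y,e)\,(1+a\xi-t_0m\,\xi^2),\qquad \xi=w/(y,e).
\end{equation}
For $y=0$ we have $(x,z(w))=aw$.

The Betti and crystalline comparison maps send $V_{\mathfrak v}$ into $V_{\rm dR}\otimes\C$ or $V_{\rm dR}\otimes\C_p$. For a complex embedding, let $\mu(\s)$ be the set of $y\in U_\s$ lying in $\mu+L_{-,\ell}$ for all $\ell$. For $\pp\mid p$, let $\mu(\pp)$ be empty unless $\mu$ is trivial at $p$, and in that case put
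$$\mu(\pp)=\{y\in U_\pp\mid Q(y)\in\Z_p,\ y\in\mu+L_{-,\ell}\text{ for all }\ell\ne p\}.$$
This completes the definition \eqref{Zv}. The Weil group of $K_\pp$ permutes $\mu(\pp)$ compatibly with the periods, so $Z_\pp$ has coefficients in $K_\pp$.

\begin{lem}\label{disc}
For each $\pp$ there is a radius $\rho_\pp>0$, equal to $|p|^{1/(p-1)}$ if $p\nmid6dD$, with the following properties. The function $w$ identifies a neighbourhood of $P$ in $Y(\C_p)$, on which the reduction is constant, with the disc $|w|<\rho_\pp$. On this disc, for all $t,\lambda,\mu$, the divisor $Z(t,\lambda,\mu)$ is the divisor of
$$\prod_{\substack{\al\in\lambda,\ y\in\mu(\pp)\\ Q(\al)+Q(y)=t}}(\al+y,z(w)).$$
\end{lem}

\begin{proof}
Horizontal sections converge near $P$, so $w$ is an analytic coordinate there. Let $A'$ be the point with coordinate $w$. Its special quasi-endomorphisms are the $x\in V_\pp$ with $(x,z(w))=0$, by \cite[Theorem 3.15]{BO}. These roots are simple, since the discriminant is $4t_0Q(x)$. The conditions at $\ell\ne p$ can be read on the reduction. So only the condition at $p$ needs attention.

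Let $p\nmid6dD$. In an integral parameter $T$ at $P$, horizontal sections are divided power series. Thus $w=\sum_{i\ge1}c_iT^i/i!$, with $c_i$ integral and $c_1$ a unit. This is an automorphism of the open disc of radius $|p|^{1/(p-1)}$. For $w$ in that disc, the ideal $(p,w)$ has topologically nilpotent divided powers. By Grothendieck--Messing theory, $x$ is integral on $A'[p^\infty]$ exactly when it is integral on $A_\pp[p^\infty]$, that is, when $Q(x)\in\Z_p$. Now $Q(\al)$ has even valuation and $Q(y)$ has odd valuation, when they are nonzero. So the condition is that $\al\in\Lambda_{+,p}$ and $Q(y)\in\Z_p$, as required.

Now let $p$ be arbitrary, and fix a large integer $c$. Choose $c'\ge2$ so that the $p^c$-torsion points of $A$ are distinct modulo $p^{c'}$. For small $w$, the surface $A'$ and its $p^c$-torsion points are congruent modulo $p^{c'}$ to $A$ and its $p^c$-torsion points, compatibly with the level structures.

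The space $U_\pp\otimes\Q_p$ is anisotropic, so $\|y\|=|Q(y)|^{1/2}$ is a norm on it. Both $|(y,e)|$ and $|(y,e')|$ are $O(\|y\|)$, and their product is $|t_0|\,\|y\|^2$. So each is comparable to $\|y\|$. If $x\ne0$ and $(x,z(w))=0$ with $w$ small, it follows that
$$x=\kappa(y_0+y_1),\qquad \kappa\in\Q^\times,\quad y_1\in U_\pp,\quad \|y_1\|=O(|w|),$$
uniformly in $x$. By rigidity of quasi-isogenies, after shrinking the disc, $y_1$ is $p^c$ times an endomorphism of $A[p^\infty]$ modulo $p^{c'}$. Then $y_0+y_1$ is an endomorphism of $A'[p^\infty]$ modulo $p^{c'}$ that preserves the Hodge filtration. It therefore lifts, and it acts on the $p^c$-torsion points as $y_0$ does.

Thus $x$ acts on the Tate module by an element of $\kappa(y_0+p^cL_p)$. Take $c$ large in terms of $\Lambda$. Then this element lies in $\Lambda_p^\vee$ exactly when $\al=\kappa y_0$ does, and in that case it is congruent to $\al$ modulo $\Lambda_p$. Moreover $\kappa$ is then bounded, so $Q(y)\in\Z_p$ on a smaller disc. This is the stated condition.
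\end{proof}

We write $[w^n]$ for the coefficient of $w^n\bar w^0$, after discarding any multiple of $\log w$ or $\log|w|^2$. Suppose that $G\in K_\pp[[w]]$ converges and has no zero on $|w|<\rho_\pp$. Then the $i$-th coefficient of $G/G(0)$ has absolute value at most $\rho_\pp^{-i}$, and so
\begin{equation}\label{unit}
\big|[w^n]\log G\big|\le|n!|^{-1}\rho_\pp^{-n}.
\end{equation}
If $p\nmid6dD(n+1)!$, the bound is less than $p$. As $K_\pp$ is unramified, the coefficient is then integral. So there is an admissible $N$ such that all these coefficients lie in $N^{-1}O_{K,\pp}$, for all $\pp$. From now on, $\equiv$ denotes congruence modulo $N^{-1}O_{K,\pp}$. We may enlarge the admissible integer $N$ in a way that depends only on $n$ and the data fixed above.

Let $\widehat{\mathcal L}$ be a hermitian line bundle on $\M$, and let $s$ be a nonzero section over $K((w))$. Let $s_\pp$ be a generator over the deformation ring, over $O_{K,\pp}$, of $P$ modulo $\pp$. We define $J_n(\widehat{\mathcal L})$ to be the class of
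$$\big((-[w^n]\log(s/s_\pp))_\pp,\ (-[w^n]\log\|s\|_\s^2)_\s\big).$$
A change of $s$ adds an element of $K$. Taking for $s$ a rational section that generates $\mathcal L$ at $P$, we see from \eqref{unit} that this is an ad\`ele. The same bound shows that $s_\pp$ may be replaced by any $K_\pp$-rational generator on the disc.

\section{\bf Pullbacks of special divisors and Green functions}

Define polynomials $C_n$ by $\log(1+a\xi-t_0m\xi^2)=\sum_nC_n(a,m)\xi^n$. Explicitly,
$$C_n(a,m)=(-1)^{n-1}\sum_{0\le i\le n/2}\frac{(n-i-1)!}{i!\,(n-2i)!}\,a^{n-2i}(t_0m)^i .$$
For a lattice coset $\lambda\subset V_+$ with theta series $\theta_\lambda$, put
\begin{equation}\label{bracket}
[\theta_\lambda,G]_n=\sum_{\al\in\lambda}q^{Q(\al)}\,C_n\big((\al,y_0),\partial\big)\,G .
\end{equation}
Let $k=\lfloor n/2\rfloor$. Up to a constant, this is the $k$-th Rankin--Cohen bracket of $G$, taken in weight $1-n$, with $\sum_\al(\al,y_0)^{n-2k}q^{Q(\al)}$, which has weight $k_1=\frac12+n-2k$. Indeed, $(\al,y_0)^2=4t_0Q(\al)$, and the coefficient $(-1)^i\binom{k_1+k-1}{i}\binom{k-n}{k-i}$ in that bracket is proportional to $4^{k-i}(n-i-1)!/(i!\,(n-2i)!)$. Thus \eqref{bracket} takes smooth forms of weight $1-n$ to forms of weight $\frac32$.

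\begin{prop}\label{finite}
Let $G_t\in K_\pp[[w]]$ be any equation of $Z(t,\lambda,\mu)$ on the disc $|w|<\rho_\pp$. Then
$$\sum_{t>0}\big([w^n]\log G_t\big)\,q^t\equiv[\theta_\lambda,Z_{\pp,\mu}]_n .$$
\end{prop}

\begin{proof}
By Lemma~\ref{disc} and \eqref{unit}, we may take for $G_t$ the product in the lemma, scaled to have lowest coefficient $1$. By \eqref{quad}, a factor with $y\ne0$ contributes $C_n(a,m)(y,e)^{-n}$. A factor with $y=0$ contributes nothing.
\end{proof}

At a complex embedding, put $\Xi_{\lambda,\mu}=\sum\beta_1(4\pi vR(x))q^{Q(x)}$, summed over the nonzero $x=\al+y$ with $\al\in\lambda$ and $y\in\mu(\s)$.

\begin{prop}\label{green}
We have $[w^n]\,\Xi_{\lambda,\mu}=-[\theta_\lambda,Z_{\s,\mu}]_n$.
\end{prop}

\begin{proof}
We have $R(x)=|(x,z)|^2/|(z,\bar z)|$, and $(z,\bar z)$ is a function of $|w|^2$. So the terms with $y=0$ are radial and contribute nothing.

For $y\ne0$, setting $\bar w=0$ gives $R(x)=|m|(1+\epsilon)$, where $\epsilon=a\xi-t_0m\xi^2$. With $X=4\pi v|m|$,
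$$\beta_1(X(1+\epsilon))=\int_X^\infty e^{-s(1+\epsilon)}\,\frac{ds}s=\beta_1(X)-\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\gamma_k(X)\,\epsilon^k .$$
The coefficient of $\xi^n$ is therefore obtained from $-C_n(a,m)$ by multiplying its $i$-th term by $\gamma_{n-i}(X)$. Since $\partial(\gamma_k(X)q^m)=m\gamma_{k-1}(X)q^m$, the result follows.
\end{proof}

\section{\bf Borcherds products and the proof of Main Theorem B}\label{borcherds}

Let $\rho$ be the Weil representation of $L_-$. For a ring $\mathcal R$, let $\mathcal S_{\mathcal R}$ be the module of vectors $H=(H_\mu)$ with $H_\mu\in q^{Q(\mu)}\mathcal R((q))$ and $H_{-\mu}=(-1)^nH_\mu$. Let $M$ be the group of weakly holomorphic forms of weight $n+1$ and type $\bar\rho$ with integer coefficients. We write $\langle g,H\rangle=\sum_\mu g_\mu H_\mu$, and $\CT$ for the constant term.

\begin{lem}\label{dual}
{\rm(i)} If $H\in\mathcal S_\C$ and $\CT\langle g,H\rangle=0$ for all $g\in M$, then $H$ is weakly holomorphic of weight $1-n$ and type $\rho$.

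{\rm(ii)} The cokernel of the map $\mathcal S_\Z\to\operatorname{Hom}(M,\Z)$ given by $\CT\langle\ ,\ \rangle$ is killed by an admissible integer.
\end{lem}

\begin{proof}
The weakly holomorphic forms of the two types make up free $\C[j]$-modules, of rank $\dim_{\C((q))}\mathcal S_\C$. They are perfectly paired into $\C[j]\,\partial j$. This is checked locally. At a point with stabilizer of order $k$ and disc coordinate $\zeta$, corresponding eigencomponents lie in $\zeta^i\C\{\zeta^k\}$ and $\zeta^{k-1-i}\C\{\zeta^k\}$, while $\partial j$ vanishes to order $k-1$.

Both spaces are spanned by forms with integer coefficients \cite{McG}. So there are bases $g_i$ and $g_i^*$, with rational coefficients of bounded denominator, such that $\langle g_i,g^*_{i'}\rangle=\delta_{ii'}\partial j$. Each $H\in\mathcal S_\C$ is uniquely $\sum_{i,k}a_{ik}\,j^{-k-1}g_i^*$, and $\CT\langle j^kg_i,H\rangle=-a_{ik}$. This proves (i). We may also prescribe the $a_{ik}$ with $k\ge0$ freely, and $j^{-1}\in q\Z[[q]]$. Hence the cokernel in (ii) is killed by some positive integer.

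It remains to show that the cokernel is $p$-divisible when $p\nmid6dD$. Suppose that $g\in M$ is $O(q^{n+1})$ modulo $p$. The level of $\rho$ is prime to $p$, and its matrices are $p$-integral. So each component of $g$ reduces to a modular form modulo $p$ of weight $n+1$ that is $O(q^{n+1})$ at every cusp. Such a form vanishes for reasons of degree, and thus $g\in pM$. Every functional on $M/pM$ therefore factors through the truncation modulo $q^{n+1}$. Since $p$ is odd, it comes from $\mathcal S_\Z$, as required.
\end{proof}

Let $f$ be weakly holomorphic of weight $\frac12$, for the dual of the Weil representation of $\Lambda$, with integer coefficients $c_f$. Put $Z(f)=\sum_{t>0,\lambda,\mu}c_f(-t,\lambda,\mu)Z(t,\lambda,\mu)$. At a complex embedding, let $\Lambda_\s=V_\s\cap\widehat\Lambda$, and let $\Phi_\s(f)$ be the regularized integral of $f$ against the Siegel theta function
$$\Theta=\Big(v\sum_{x\in\lambda+\mu(\s)}e^{-4\pi vR(x)}q^{Q(x)}\Big)_{\lambda,\mu}.$$
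By \cite[Theorem 13.3]{Bo}, there is a meromorphic form of weight $c_f(0,0)$, with a unitary character and with divisor $Z(f)$, whose $-\log\|\cdot\|^2$ is $\Phi_\s(f)$ up to a constant. It is the square of the product as Borcherds normalizes it, and the same holds in higher rank. We need a uniform bound for the character.

\begin{lem}\label{48}
There is a rational section $\Psi(f)$ of $\omega^{48c_f(0,0)}$ on $Y/K$ with divisor $48Z(f)$. It satisfies $-\log\|\Psi(f)\|_\s^2=48\,\Phi_\s(f)+\text{\rm const}$.
\end{lem}

\begin{proof}
We use the embedding trick of \cite[\S8]{Bo}. Let $\mathcal N$ be a positive definite even unimodular lattice of rank $24$. The lattice $\Lambda_\s\oplus\mathcal N$ splits off two hyperbolic planes \cite[Corollary 1.13.5]{Ni}, and it has a unimodular sublattice of rank at least $6$. For such a lattice the discriminant kernel in ${\rm SO}^+$ has no nontrivial character \cite[Theorem 1.7]{GHS}. So the Borcherds form of $f'=f/\eta^{24}$ on this lattice has trivial character on that group.

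Divide this form by $\prod_{0\ne x\in\mathcal N}(x,z)^{c_{f'}(-Q(x),0)}$ and restrict it to the domain of $\Lambda_\s$. The result has trivial character, and it has the weight and divisor attached to $f'\theta_{\mathcal N}$. The theta series of the Niemeier lattice with roots $A_1^{24}$ and of the Leech lattice differ by $48\eta^{24}$. Taking the quotient of the two restrictions, we get $\OO_Y(48Z(f))\simeq\omega^{48c_f(0,0)}$ over $\C$, and hence over $K$. The two sides of the last assertion differ by a harmonic function on a compact connected curve.
\end{proof}

Next observe that $\Low Z_{\s,\mu}$ is a constant multiple of $v^{n+1}\sum_{y\in\mu(\s)}(y,e')^n\bar q^{\,|Q(y)|}$. The sum is the conjugate of a cusp form of weight $n+1$. By the surjectivity of the Bruinier--Funke operator \cite[Theorem 3.7]{BF}, there is an $H_\s\in\mathcal S_\C$ such that $H_\s+Z_\s$ is a harmonic Maass form of weight $1-n$ and type $\rho$.

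\begin{prop}\label{recip}
There is a homomorphism $I:M\to K$ such that, for all $g\in M$, all $\s$ and all $\pp$,
$$\s I(g)=-\CT\langle g,H_\s\rangle,\qquad I(g)\equiv\CT\langle g,Z_\pp\rangle .$$
\end{prop}

\begin{proof}
Write $\Psi(f)=\psi(w)\,z(w)^{48c_f(0,0)}$ with $\psi\in K((w))$, and put $I_0(f)=\frac1{48}[w^n]\log\psi$. This is additive in $f$. Let $[\theta,H]_n$ denote the vector with components $[\theta_\lambda,H_\mu]_n$. Proposition~\ref{finite} gives
\begin{equation}\label{Ip}
I_0(f)\equiv\CT\langle f,[\theta,Z_\pp]_n\rangle .
\end{equation}

Since $\|z(w)\|$ is radial, $\s I_0(f)=-[w^n]\Phi_\s(f)$. Let $\mathcal F_1$ be the part $v\le1$ of the standard fundamental domain. Then
$$\Phi_\s(f)=\int_{\mathcal F_1}\langle f,\Theta\rangle\,\frac{du\,dv}{v^2}+\sum_{0\neq x\in\Lambda_\s^\vee}c_f(-Q(x),x)\,\beta_1(4\pi R(x))+\text{const}.$$
The sum may be differentiated termwise, because $c_f(m,\cdot)=O(e^{C\sqrt m})$. Up to a term independent of $w$, we have $\Theta=-\Low\Xi$. So Proposition~\ref{green} gives $[w^n]\Theta=\Low[\theta,H_\s+Z_\s]_n$. By Stokes' theorem, the integral contributes
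$$\int_0^1\langle f,[\theta,H_\s+Z_\s]_n\rangle(u+i)\,du$$
to $[w^n]\Phi_\s(f)$. By Proposition~\ref{green} again, the sum contributes $-\int_0^1\langle f,[\theta,Z_\s]_n\rangle(u+i)\,du$. Thus
\begin{equation}\label{Is}
\s I_0(f)=-\CT\langle f,[\theta,H_\s]_n\rangle .
\end{equation}

We now choose $f$ so as to remove the bracket. Let $\phi_{-1,2}$ and $\phi_{0,1}$ be the standard weak Jacobi forms \cite[\S9]{EZ}. They have integer coefficients, and their expansions in the elliptic variable $\zeta$ begin with $4\pi i\zeta$ and $12$. Consider the theta decomposition
$$\phi_{-1,2}^{\,n}\,\phi_{0,1}^{\,b^2t_0-2n}=\sum_{\al\in\Lambda_+^\vee}\theta^*_\al(\tau)\,q^{Q(\al)}e^{2\pi ib(\al,y_0)\zeta}.$$
The vector $\theta^*$ is weakly holomorphic of weight $-n-\frac12$, of type dual to $\theta$, with integer coefficients. The sum $\sum_\al\theta^*_\al q^{Q(\al)}(\al,y_0)^i$ vanishes for $i<n$, and equals $n!\,(2/b)^n12^{b^2t_0-2n}$ for $i=n$. Hence, for every $H$,
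$$\langle\theta^*\otimes g,[\theta,H]_n\rangle=c_0\langle g,H\rangle,$$
where the constant $c_0$ is, up to sign, a quotient of admissible integers. By \eqref{Ip} and \eqref{Is}, we may take $I(g)=c_0^{-1}I_0(\theta^*\otimes g)$.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
If $U_\pp$ represents $m\neq0$, then $U_p$ does not. So each coefficient of $Z_\pp$ vanishes for almost all $\pp$. By strong approximation, there is a $G\in\mathcal S_K$ with $G+Z_\pp\equiv0$ for all $\pp$.

By Proposition~\ref{recip}, the homomorphism $g\mapsto I(g)+\CT\langle g,G\rangle$ takes values in $N^{-1}O_K$. By Lemma~\ref{dual}(ii), after enlarging $N$, it equals $\CT\langle g,H\rangle$ for some $H\in\mathcal S_K$ with coefficients in $N^{-1}O_K$. Put $F^+=G-H$. Then (i) holds.

Moreover $\CT\langle g,F^+\rangle=-I(g)$, so $\CT\langle g,\s F^+-H_\s\rangle=0$ for all $g\in M$. By Lemma~\ref{dual}(i), $\s F^+-H_\s$ is weakly holomorphic, which gives (ii).
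\end{proof}

\section{\bf The main formula for $J_n(\phih(\tau))$}

\begin{proof}[Proof of Main Theorem C]
For a vector $G=(G_\mu)$, let $\{G\}_t$ be the coefficient of $q^t$ in $\sum_r[\theta(\tau;r_+),G_{r_-}]_n$. We claim that $J_n(\ZH(t,v))$ is the class of the ad\`ele $(-\{Z_{\mathfrak v}\}_t)_{\mathfrak v}$.

For $t\ne0$, take for $s$ the canonical section of the line bundle of $\ZZ(t)$. Then $-\log\|s\|^2=\Xi(t,v)$, and $s/s_\pp$ is an equation of $\ZZ(t)$. The claim follows from Propositions~\ref{finite} and~\ref{green}.

For $t=0$ the ad\`ele is zero, because every $V_{\mathfrak v}$ is anisotropic. The Hodge bundle is $\omega\otimes(\det H_0)^{-1}$. The product of $z(w)$ with a horizontal generator of the second factor generates it on each $p$-adic disc, and has radial norm at each complex place. So $J_n(\ZH(0,v))=0$ as well.

Now subtract the principal ad\`ele $\{F^+\}_t\in K$. The finite components become $-\{F^++Z_\pp\}_t$. In the bracket, $(\al,y_0)\in\Z$ and $4t_0m\in\Z$, so the values of $C_n$ have a fixed admissible denominator. By Main Theorem B, the finite components are therefore $\equiv0$. The complex components are $-\{F_\s\}_t$, as asserted.
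\end{proof}

Finally, we justify the statement that these invariants determine the class.

\begin{prop}\label{faithful}
Suppose that $\widehat{\mathcal L}$ has zero curvature and that $J_n(\widehat{\mathcal L})$ has finite order for all $n\ge1$. Then $\mathcal L_\Q$ has finite order.
\end{prop}

\begin{proof}
Work on one of the curves $Y$, and let $s$ be a rational section that generates $\mathcal L$ at $P$. The $(1,0)$-part of $d\log\|s\|^2_\s$ is the differential of the third kind with residue divisor $\operatorname{div}s$ and purely imaginary periods. By hypothesis its expansion in $w$ has coefficients in $\s K$, so it is defined over $K$. By the theorem of Waldschmidt and Scholl \cite{Sc}, such a differential is defined over $\bar\Q$ only if its residue divisor has finite order in the Picard group. Taking the norm from $Y$ to $\M_\Q$ completes the proof.
\end{proof}

\end{document}
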